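\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cliff}_k(\phi)}
\newcommand{\CK}{\mathcal C_k(\phi)}
\newcommand{\hCl}{\widehat{\operatorname{Cliff}}(\phi)}
\newcommand{\hCK}{\widehat{\mathcal C}(\phi)}
\newcommand{\act}[2]{{}^{#1}#2}

\begin{document}

\title[Realization-obstruction sequences via quasialgebras]
{Realization-obstruction sequences via graded quasialgebras}
\author{Claude}
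\date{Autonomous unpublished manuscript}

\begin{abstract}
For an action $\phi$ of a group $G$ on a commutative ring $K$, we give a short proof of Ginosar's exact sequence
$$0\to H^2(G,K^*_\phi)\to\Cl\to\CK\to H^3(G,K^*_\phi).$$
A generalized collective character is viewed as a strongly graded algebra which is associative up to a $3$-cocycle, taken up to rescaling of its multiplication. Both middle terms then come from a single monoid, and exactness is read off from the rescaling formula. Regrading a twisted group algebra of a free group shows that the last map is surjective for every $K$, and not only for integral domains.
\end{abstract}

\maketitle

\section{Introduction}

A. M. Cegarra and A. R. Garz\'on \cite{CG01} call a homomorphism $\Phi$ from a group $G$ to the Picard group of an algebra $R$ a \emph{generalized collective character} (GCC). The homogeneous components of a strongly $G$-graded algebra $A$ define such a character $\Phi_A$ on the base algebra $R=A_e$. They show that a given $\Phi$ is realized in this way exactly when a third cohomology class $T(\Phi)$ vanishes, and that its realizations are parametrized by the second cohomology.

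Y. Ginosar \cite{G20} fixes the center $K$ of $R$, together with the action $\phi$ of $G$ on it, and lets $R$ vary. This gives two sets, described in detail in \S\ref{terms}.
\begin{enumerate}
\item The set $\Cl$ of classes of strongly $G$-graded algebras of type $\phi$ over $K$-central base algebras.
\item The set $\CK$ of equivariance classes of GCC's of type $\phi$ on $K$-central algebras.
\end{enumerate}
In both, the base algebras have cardinality at most a fixed infinite cardinal $\kappa\geq|K|$, and a product is induced by $\otimes_K$. The crossed product construction and the maps $A\mapsto\Phi_A$ and $\Phi\mapsto T(\Phi)$ form a sequence
\begin{equation}\label{main}
0\to H^2(G,K^*_\phi)\xrightarrow{\Sigma_\phi}\Cl\xrightarrow{\chi_\phi}\CK\xrightarrow{T_\phi}H^3(G,K^*_\phi).
\end{equation}
The main theorem of \cite{G20} states that \eqref{main} is an exact sequence of abelian monoids, that every strongly graded algebra occurs in exactly one such sequence, and that $T_\phi$ is onto when $K$ is an integral domain. Our purpose is to prove this theorem more simply.

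One point of the statement needs correcting. It is asserted in \cite[\S2]{G20} that a tensor product of $K$-central algebras is $K$-central. This holds over fields but fails for $K=\Z$ (Example \ref{notcentral}), so in general the two products are only partially defined. The later paper \cite{AG26} works with a set of base algebras that is assumed to be closed under $\otimes_K$. The formulation below covers every such set, and also all $K$-central algebras at once. \emph{Exact} means that $\Sigma_\phi$ is injective and that the image of each map is the preimage of the identity under the next one.

\begin{MainTheorem}
Let a group $G$ act on a commutative ring $K$ via $\phi\in\Hom(G,\Aut_k(K))$.
\begin{enumerate}
\item The sequence \eqref{main} is exact, and it lies inside an exact sequence of abelian monoids whose products and homomorphisms extend its own. It is itself an exact sequence of abelian monoids whenever its products are everywhere defined. The same is true after confining the base algebras to any set of $K$-central isomorphism types which contains that of $K$ and is closed under $\otimes_K$.
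\item A strongly $G$-graded $k$-algebra, whose base algebra has center $K$ and cardinality at most $\kappa$, occurs in \eqref{main} for exactly one action of $G$ on $K$.
\item If $\kappa\geq|G|$, then $T_\phi$ is surjective. No condition on $K$ is needed.
\end{enumerate}
\end{MainTheorem}

The bound on $\kappa$ in (3) is tacit in the construction of \cite{G20}, and it cannot be omitted (Example \ref{small}).

The proof in \cite{G20} builds products separately for bimodules, for GCC's and for graded algebras. It quotes the obstruction theorem of \cite{CG01}, and then checks by two computations that $T_\phi$ is well defined and multiplicative. The four-term sequence in \cite{AG26} rests on the same obstruction theorem. For surjectivity, \cite{G20} takes the abstract kernels of S. Eilenberg and S. MacLane \cite{EM47}, with a separate group for $G=\Z/2$, orders these groups, and applies the theorem on trivial units in their group algebras. This last step is where $K$ has to be a domain.

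Here there is one construction, the monoid of strongly graded algebras that are associative up to a $3$-cocycle. The first middle term consists of those whose cocycle is trivial, and the second is the quotient by rescaling. Surjectivity comes from pulling the cocycle back to a free group. Beyond elementary algebra, the only result we quote is that $H^3(F,M)=0$ for every free group $F$ and every $F$-module $M$ \cite[\S VIII.2]{B82}.

The ingredients have a history. Graded quasialgebras and their cochain twists are due to H. Albuquerque and S. Majid \cite{AM99}; strongly graded ones appear in \cite{ABS14}. We let the group act on the scalars. Lemma \ref{mult} adapts an argument of E. C. Dade \cite{D80}. The calculations in Theorem \ref{dictionary} are the classical ones with factor sets \cite{CG01,NVO82}, of which \cite{HW26} gives a recent relative version. Realizing a $3$-cocycle by trivializing it on a covering group goes back to Eilenberg and MacLane. It was used for operator algebras by V. F. R. Jones \cite{J79} and C. E. Sutherland \cite{S80}, and the closest precedent for Theorem \ref{onto} is the account of C. Jones \cite[\S3]{J21}. Our contribution is to arrange these ideas so that the whole theorem follows at once.

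In \S\ref{terms} we recall the terms of \eqref{main}. The monoid of quasialgebras and its exact sequence are constructed in \S\ref{quasi}, and matched with GCC's in \S\ref{gcc}. Surjectivity is the subject of \S\ref{obs}, and the Main Theorem is deduced in \S\ref{seq}. The examples in \S\ref{ex} are not used in the proof.

\section{$K$-central algebras; the terms of the sequence}\label{terms}

We write $\act gx:=\phi(g)(x)$. A \emph{$K$-algebra} is an associative unital ring $R$ with a homomorphism from $K$ to its center $\mathcal Z(R)$. It is \emph{$K$-central} if this homomorphism is bijective. An $R$-bimodule $P$ is \emph{invertible} if $P\otimes_RP'\cong R\cong P'\otimes_RP$ for some bimodule $P'$. The classes of invertible bimodules on which the two actions of $k$ agree form the group $\Pic_k(R)$ under $\otimes_R$.

\begin{lemma}\label{schur}
Every bimodule endomorphism of an invertible $R$-bimodule $P$ is left multiplication by a unique element of $\mathcal Z(R)$. Hence two bimodule isomorphisms $Q\to P$ differ by a unique unit of $\mathcal Z(R)$.
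\end{lemma}
\begin{proof}
The functor $-\otimes_RP$ is an autoequivalence of the category of $R$-bimodules. It therefore maps $\End(R)=\mathcal Z(R)$ isomorphically onto $\End(P)$, and it sends $z$ to left multiplication by $z$.
\end{proof}

The following definitions are those of \cite{G20}. That the products and maps are well defined will follow from \S\ref{quasi} and \S\ref{gcc}. Tensor products over $K$ always refer to the \emph{left} $K$-module structures.

\begin{definition}
A $k$-algebra $A=\bigoplus_{g\in G}A_g$ is \emph{strongly graded} if $A_gA_h=A_{gh}$ for all $g,h\in G$. When its \emph{base} $A_e$ is a $K$-algebra, $A$ is \emph{of type $\phi$} if
\begin{equation}\label{type}
ax=\act gx\,a,\qquad a\in A_g,\ x\in K.
\end{equation}
The set $\Cl$ consists of such algebras with $K$-central base, up to graded isomorphisms that fix $K$. Their product is given by
\begin{equation}\label{prod}
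(A\otimes_\phi B)_g:=A_g\otimes_KB_g,\qquad (a\otimes b)(a'\otimes b'):=aa'\otimes bb'.
\end{equation}
\end{definition}

\begin{definition}
A homomorphism $\Phi:G\to\Pic_k(R)$, $g\mapsto[P_g]$, is a GCC \emph{of type $\phi$} if \eqref{type} holds for all $a\in P_g$. It is \emph{equivariant} to $\Phi':g\mapsto[P'_g]\in\Pic_k(R')$ if there are a $K$-algebra isomorphism $\psi:R\to R'$ and additive bijections $\psi_g:P_g\to P'_g$ with
$$\psi_g(r_1ar_2)=\psi(r_1)\psi_g(a)\psi(r_2),\qquad r_1,r_2\in R,\ a\in P_g.$$
The set $\CK$ consists of the equivariance classes of GCC's of type $\phi$ on $K$-central algebras. Their product is $\Phi\otimes_\phi\Phi':g\mapsto[P_g\otimes_KP'_g]$, where $R\otimes_KR'$ acts factorwise on both sides.
\end{definition}

Let $C^n$ and $Z^n$ be the groups of normalized cochains and cocycles of $G$ with values in $K^*_\phi$, with differential $\delta$. For $c\in C^2$ put
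$$K^c_\phi G:=\bigoplus_{g\in G}Ku_g,\qquad (xu_g)(yu_h):=x\,\act gy\,c(g,h)\,u_{gh}.$$
The map $\Sigma_\phi$ sends $[\alpha]$ to the class of $K^\alpha_\phi G$, and $\chi_\phi$ sends the class of $A$ to that of $\Phi_A:g\mapsto[A_g]$.

To define $T_\phi$, let $\Phi$ be a GCC of type $\phi$ on a $K$-central algebra $R$. Choose $P_g\in\Phi(g)$ with $P_e=R$, and bimodule isomorphisms $P_g\otimes_RP_h\to P_{gh}$, written $a\otimes b\mapsto ab$, which are the module actions when $g=e$ or $h=e$. The two bracketings of a triple product are bimodule isomorphisms $P_g\otimes_RP_h\otimes_RP_l\to P_{ghl}$. By Lemma \ref{schur}, there is a unique $\omega(g,h,l)\in K^*$ with
\begin{equation}\label{assoc}
(ab)d=\omega(g,h,l)\,a(bd)
\end{equation}
for all $a,b,d$ of degrees $g,h,l$. The map $T_\phi$ sends the class of $\Phi$ to $T(\Phi):=[\omega]$.

\section{Graded quasialgebras}\label{quasi}

We now take \eqref{assoc} as an axiom, and drop the requirement that the base be central.

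\begin{definition}\label{defquasi}
A \emph{quasialgebra of type $\phi$} is a graded left $K$-module $A=\bigoplus_{g\in G}A_g$, together with a biadditive multiplication with identity $1\in A_e$ and a specified cocycle $\omega_A\in Z^3$, such that
$$A_gA_h=A_{gh},\qquad (xa)(yb)=x\,\act gy\,(ab),\qquad (ab)d=\omega_A(g,h,l)\,a(bd)$$
for all $x,y\in K$, $a\in A_g$, $b\in A_h$ and $d\in A_l$. An \emph{isomorphism} is a graded $K$-linear multiplicative bijection between quasialgebras with the same cocycle.
\end{definition}

Since $\omega_A$ is normalized, the base $A_e$ is an associative $K$-algebra and every $A_g$ is an $A_e$-bimodule satisfying \eqref{type}. The quasialgebras with $\omega_A=1$ are precisely the strongly graded algebras of type $\phi$.

For $c\in C^2$, the \emph{twist} $A^c$ is the module $A$ with the multiplication
$$a\circ b:=c(g,h)\,ab,\qquad a\in A_g,\ b\in A_h.$$
Its base and its bimodules $A_g$ are those of $A$. For example, $K^c_\phi G$ is a twist of the skew group algebra $K^1_\phi G$.

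\begin{lemma}\label{ops}
Twists and products \eqref{prod} of quasialgebras of type $\phi$ are quasialgebras of type $\phi$, with
\begin{equation}\label{key}
\omega_{A^c}=\omega_A\cdot(\delta c)^{-1},\qquad \omega_{A\otimes_\phi B}=\omega_A\cdot\omega_B.
\end{equation}
Up to isomorphism, $\otimes_\phi$ is associative and commutative with identity $K^1_\phi G$. Moreover,
\begin{equation}\label{twists}
(A^c)^{c'}=A^{cc'},\qquad A^c\otimes_\phi B^{c'}=(A\otimes_\phi B)^{cc'}.
\end{equation}
\end{lemma}
\begin{proof}
A twist clearly satisfies the first two axioms. For the third,
$$(a\circ b)\circ d=c(g,h)\,c(gh,l)\,(ab)d,\qquad a\circ(b\circ d)=\act g{c(h,l)}\,c(g,hl)\,a(bd),$$
and the second coefficient divided by the first is $\delta c(g,h,l)$.

The multiplication \eqref{prod} is well defined, because the second axiom turns a scalar on either tensor factor into the same scalar on the product. As it is factorwise, it inherits the three axioms, with the two cocycles multiplied, and it satisfies \eqref{twists}. The associativity and commutativity isomorphisms of $\otimes_K$ respect it, and so does the unit isomorphism $xu_g\otimes a\mapsto xa$, again by the second axiom.
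\end{proof}

Thus the isomorphism classes $[A]$ of quasialgebras of type $\phi$, with $|A_e|\leq\kappa$, form an abelian monoid. (They form a set, as each $A_g$ is invertible by Lemma \ref{mult} below, hence finitely generated over $A_e$.) By \eqref{twists}, being isomorphic to a twist is a congruence on this monoid. Denote the congruence class of $A$ by $\langle A\rangle$. We obtain a sub-monoid and a quotient monoid
$$\hCl:=\{[A]\mid\omega_A=1\},\qquad \hCK:=\{\langle A\rangle\}.$$

\begin{theorem}\label{formal}
The rules $\Sigma[\alpha]:=[K^\alpha_\phi G]$, $\chi[A]:=\langle A\rangle$ and $T\langle A\rangle:=[\omega_A]$ define an exact sequence of abelian monoids
\begin{equation}\label{big}
0\to H^2(G,K^*_\phi)\xrightarrow{\Sigma}\hCl\xrightarrow{\chi}\hCK\xrightarrow{T}H^3(G,K^*_\phi).
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{ops}, the maps $\chi$, $T$ and $Z^2\ni\alpha\mapsto[K^\alpha_\phi G]\in\hCl$ are well-defined homomorphisms. A graded $K$-linear bijection $K^\alpha_\phi G\to K^\beta_\phi G$ has the form $u_g\mapsto\lambda(g)u_g$ with $\lambda(g)\in K^*$. It is multiplicative if and only if
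$$\alpha(g,h)\,\lambda(gh)=\lambda(g)\,\act g{\lambda(h)}\,\beta(g,h),\qquad g,h\in G,$$
that is, $\alpha=\beta\cdot\delta\lambda$. Hence $\Sigma$ is well defined and injective.

Let $\omega_A=1$. Then $\chi[A]$ is the identity if and only if $A\cong K^c_\phi G$ for some $c\in C^2$, and \eqref{key} forces such a $c$ to be a cocycle. This is exactness at $\hCl$. Finally, $T\langle A\rangle$ is trivial if and only if $\omega_A=\delta c$ for some $c\in C^2$. By \eqref{key}, this says that some twist of $A$ has trivial cocycle, which is exactness at $\hCK$.
\end{proof}

\section{Generalized collective characters}\label{gcc}

\begin{lemma}\label{mult}
Let $A$ be a quasialgebra of type $\phi$ with base $R$. Then multiplication induces bimodule isomorphisms $A_g\otimes_RA_h\to A_{gh}$. Consequently, $\Phi_A:g\mapsto[A_g]$ is a GCC of type $\phi$.
\end{lemma}
\begin{proof}
These are well-defined bimodule maps since $\omega_A$ is normalized, and they are onto by the first axiom. Write $1=\sum_ip_iq_i$ with $p_i\in A_g$ and $q_i\in A_{g^{-1}}$. For $a\in A_g$ and $b\in A_h$ we have $q_ia\in R$, so rebracketing twice gives
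$$a\otimes b=\sum_i(p_iq_i)a\otimes b=\nu\sum_ip_i\otimes q_i(ab),\qquad \nu:=\omega_A(g,g^{-1},g)\,\act g{\omega_A(g^{-1},g,h)}.$$
Hence $d\mapsto\nu\sum_ip_i\otimes q_id$ is a left inverse of the multiplication map.
\end{proof}

\begin{theorem}\label{dictionary}
The rule $A\mapsto\Phi_A$ induces a bijection from the classes $\langle A\rangle$ with $K$-central base onto $\CK$. It satisfies $\Phi_{A\otimes_\phi B}=\Phi_A\otimes_\phi\Phi_B$ and $T(\Phi_A)=[\omega_A]$.
\end{theorem}
\begin{proof}
Twisting does not change $\Phi_A$, and isomorphic quasialgebras have equivariant GCC's. So the map is well defined. Note also that $K$ acts faithfully on each component when the base is $K$-central (Lemma \ref{schur}). Hence the cocycle is then determined by the multiplication.

\textbf{Surjectivity.} Given $\Phi$, let $A:=\bigoplus_gP_g$ with the multiplication chosen before \eqref{assoc}. The first two axioms hold by construction and by \eqref{type}, and $\omega$ is normalized. For $a,b,d,f$ of degrees $g,h,l,m$, rebracket $((ab)d)f$ once through $(ab)(df)$, and once through $(a(bd))f$ and $a((bd)f)$. This gives
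\begin{align*}
((ab)d)f&=\omega(gh,l,m)\,\omega(g,h,lm)\,a(b(df)),\\
((ab)d)f&=\omega(g,h,l)\,\omega(g,hl,m)\,\act g{\omega(h,l,m)}\,a(b(df)).
\end{align*}
The elements $a(b(df))$ span the faithful module $P_{ghlm}$, so the two coefficients agree. That is, $\omega\in Z^3$. Thus $A$ is a quasialgebra with $\omega_A=\omega$ and $\Phi_A=\Phi$.

\textbf{Injectivity.} Suppose that $\Phi_A$ and $\Phi_B$ are equivariant via $\psi$ and $\psi_g$, where we may take $\psi_e=\psi$. Use these maps to identify the two bases with one algebra $R$, and $A_g$ with $B_g$ as $R$-bimodules. By Lemma \ref{mult}, the two multiplications are bimodule isomorphisms $A_g\otimes_RA_h\to A_{gh}$, and they agree when $g=e$ or $h=e$. By Lemma \ref{schur} they differ by a cochain $c\in C^2$. Hence $B\cong A^c$.

The formula for products is immediate from \eqref{prod}. Lastly, any choices made in defining $T(\Phi_A)$ yield a quasialgebra $B$ with $\Phi_B=\Phi_A$ and $\omega_B=\omega$. Then $\langle B\rangle=\langle A\rangle$ by injectivity, so $[\omega]=[\omega_A]$ by \eqref{key}.
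\end{proof}

\section{The obstruction map}\label{obs}

\begin{theorem}\label{onto}
Every $\omega\in Z^3$ is the cocycle of a quasialgebra of type $\phi$ whose base is $K$-central, free as a $K$-module, and of cardinality at most $\max(\aleph_0,|K|,|G|)$.
\end{theorem}
\begin{proof}
Let $F$ be the free group on the set $G\sqcup X$, where $X$ is countably infinite. Let $\pi:F\to G$ send each letter $g\in G$ to $g$ and each letter of $X$ to $e$. Then $F$ acts on $K$ via $\phi\pi$. Since $H^3(F,K^*_{\phi\pi})=0$, the pullback of $\omega$ to $F$ equals $(\delta c)^{-1}$ for some normalized $2$-cochain $c$ on $F$. By \eqref{key}, this pullback is the cocycle of the $F$-graded quasialgebra $A:=K^c_{\phi\pi}F$. Its action and its cocycle both factor through the surjection $\pi$, so the coarser grading
$$A_g:=\bigoplus_{\pi(w)=g}Ku_w,\qquad g\in G,$$
makes $A$ a quasialgebra of type $\phi$ with cocycle $\omega$. The base $A_e$ is $K$-free, and has the required cardinality.

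Let $z\in A_e$ be central, with finite support $S\subset F$. Choose a letter $s\in X$ which occurs in no reduced word of $S$. As $c$ takes values in $K^*$, the supports of $u_sz$ and $zu_s$ are $sS$ and $Ss$. So for each $w\in S$ there is $w'\in S$ with $sw=w's$. Both sides are reduced words, and the left one ends in $s$ only if $w$ is empty. Hence $z\in Ku_1$, and $A_e$ is $K$-central.
\end{proof}

\begin{remark}
If $\pi(w)=g$, then $r\mapsto ru_w$ and $r\mapsto u_wr$ are both bijections $A_e\to A_g$. So $A_g$ is the bimodule $A_e$ with its right action twisted by the automorphism $\eta$ given by $u_wr=\eta(r)u_w$. Thus $\Phi_A$ is even a collective character, that is, an outer action, as in \cite[\S5]{G20}.
\end{remark}

\section{The realization-obstruction sequences}\label{seq}

\begin{proof}[Proof of the Main Theorem]
(1) In \eqref{big}, the values of $\Sigma$ have base $K$, and twisting preserves the base. Hence \eqref{big} stays exact when both middle terms are restricted to the classes whose base lies in a given set of isomorphism types containing that of $K$. If the set is closed under $\otimes_K$, then the restricted terms are sub-monoids, since $A\otimes_\phi B$ has base $A_e\otimes_KB_e$. For the set of all $K$-central types, the first middle term is $\Cl$ by definition. Theorem \ref{dictionary} identifies the second one with $\CK$, and identifies the products and maps with those of \eqref{main}.

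(2) Let $A$ be a strongly $G$-graded $k$-algebra with $\mathcal Z(A_e)=K$. Its components are invertible, by Lemma \ref{mult} applied to the trivial action on $k$. For $x\in K$, the map $a\mapsto ax$ is a bimodule endomorphism of $A_g$. By Lemma \ref{schur}, there is a unique $\phi_g(x)\in K$ such that $ax=\phi_g(x)a$ for all $a\in A_g$. Uniqueness shows that $\phi_g$ is a $k$-algebra endomorphism of $K$ and that $\phi_e$ is the identity. Together with $A_gA_h=A_{gh}$, it also gives $\phi_{gh}=\phi_g\phi_h$. So $g\mapsto\phi_g$ is an action, and it is the only one for which \eqref{type} holds.

(3) Given $\omega\in Z^3$, take $A$ as in Theorem \ref{onto}. Then $\Phi_A$ represents a class in $\CK$, and $T(\Phi_A)=[\omega]$ by Theorem \ref{dictionary}.
\end{proof}

\begin{remark}
In $\Cl$ the base is taken up to $K$-isomorphism, which is what allows $A\otimes_\phi B$ and $B\otimes_\phi A$ to be identified. One may instead fix a base in each isomorphism type and admit only the graded isomorphisms that are the identity on it, as for the Clifford system extensions of \cite{CG01}. Exactness is unaffected. Indeed, the image of $\chi_\phi$ is the same, and its kernel involves only the base $K$, over which the two relations coincide.
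\end{remark}

\section{Examples}\label{ex}

\begin{example}
Let $R$ and $R'$ be $K$-central, and suppose that $R'$ has a $K$-basis $\{b_i\}$. If $\sum_ir_i\otimes b_i$ commutes with $R\otimes1$, then every $r_i$ lies in $K$, so this element lies in $1\otimes R'\cong R'$. It follows that $R\otimes_KR'$ is $K$-central. Hence over a field the products in \eqref{main} are everywhere defined. Over any $K$, the $K$-free central algebras give an exact sequence of abelian monoids, and for $\kappa\geq|G|$ its last map is surjective by Theorem \ref{onto}.
\end{example}

\begin{example}\label{notcentral}
Let $M:=(\Z/4)^2$, and let $B\subset\mathrm M_2(\Z/4)$ be the commutative subring generated by $t:=\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$. Additively, $B=(\Z/4)1\oplus(\Z/2)t$. Put
$$R:=\begin{pmatrix}B&M\\0&\Z\end{pmatrix},\qquad \tau:=\begin{pmatrix}t&0\\0&0\end{pmatrix}.$$
A central element of $R$ is diagonal, and its two entries act equally on $M$. As $M$ is faithful over $B$, the center of $R$ is $\Z$. Now $2\tau=0$, and every commutator $[\tau,r]$ lies in $2R$ because $tM\subseteq2M$. Therefore
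$$[\tau\otimes\tau,r\otimes1]=[\tau,r]\otimes\tau=0,$$
and likewise for $1\otimes r$. So $\tau\otimes\tau$ is central in $R\otimes_\Z R$. It is nonzero, since the coefficient of $t$ is an additive map $R\to\Z/2$ taking $\tau$ to $1$. The center of $R\otimes_\Z R$ thus has $2$-torsion, and is not isomorphic to $\Z$.
\end{example}

\begin{example}\label{small}
Let $K=\mathbb F_3$ and $\kappa=\aleph_0$. Let $G$ be an $\mathbb F_2$-vector space with a basis $\{v_i\}$ of cardinality greater than $2^{\aleph_0}$, and let $\omega(g,h,l):=(-1)^{\sum_ig_ih_il_i}$. The Picard group of a countable ring has at most $2^{\aleph_0}$ elements. So any GCC $\Phi$ takes the same value on three basis vectors $v_1,v_2,v_3$. Then $\Phi$, and hence $T(\Phi)$, is trivial on $V:=\langle v_1+v_2,v_1+v_3\rangle$. On the other hand, $[\omega]$ restricts to
$$(s+t)^3+s^3+t^3=s^2t+st^2\neq0\quad\text{in}\quad H^*(V,\mathbb F_2)=\mathbb F_2[s,t].$$
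Hence $T_\phi$ is not surjective for this $\kappa$.
\end{example}

\end{document}
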